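\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nameconj}{Conjecture}

\title{A short proof of absorption for homogeneous subtractive algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Miernowski--Nogueira and Fokkink--Kraaikamp--Nakada on the limits of orbits of Schweiger's subtractive algorithms, which settles his conjecture on their absorbing sets. The only volume estimate needed follows from the fact that a fixed diagonal contraction sends the whole phase space into the absorbing cone. The proof also gives an explicit geometric bound for the number of attempts an orbit makes to enter that cone.
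\end{abstract}

\section{Introduction}

\noindent
A subtractive algorithm repeatedly subtracts one coordinate of a nonnegative vector from some of the larger ones. Many multidimensional continued fractions are of this kind (see Schweiger \cite{schweiger}). Unlike the Euclidean algorithm, such a map may fail to bring a typical vector to the origin, because some coordinates end up too large to be exhausted by the others. This note gives an elementary proof that this happens for a family introduced by Schweiger.

Let $a,b\geq 1$ be integers and $n=a+b$. On the cone $\Lambda^n=\{x\in\R^n : 0\leq x_1\leq\ldots\leq x_n\}$ consider the map
\[
T_{a,b}(x)=\sort(x_1,\ldots,x_a,\,x_{a+1}-x_a,\ldots,x_n-x_a),
\]
where $\sort$ puts a list in nondecreasing order. We write $x^{(k)}=T_{a,b}^k(x)$. A set is \emph{absorbing} if, for Lebesgue almost every $x$, it contains $x^{(k)}$ for all large $k$.

For $b=1$ one obtains the algorithms of Euclid ($a=1$) and Brun ($a\geq 2$), whose typical orbits tend to the origin. For $a=1$ and $b\geq 2$ one obtains the fully subtractive algorithm, which arose in percolation theory. Its typical orbits have a nonzero limit, by Meester and Nowicki \cite{meester-nowicki} for $b=2$ and by Kraaikamp and Meester \cite{kraaikamp-meester} in general. For arbitrary $a\geq 1$ and $b\geq 2$, Schweiger \cite[Chapter 9]{schweiger} considered the cones
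\[
A=\{x\in\Lambda^n : x_1+\ldots+x_n\leq bx_n\},\qquad
D=\{x\in\Lambda^n : x_1+\ldots+x_{a+1}\leq x_{a+2}\}.
\]

\begin{nameconj}[Schweiger]
Both $A$ and $D$ are absorbing for $T_{a,b}$.
\end{nameconj}

The conjecture was proved by Miernowski and Nogueira \cite[Theorems 1.1 and 1.2]{mn} and independently by Fokkink, Kraaikamp and Nakada \cite{fkn}, in the following stronger form.

\begin{thm}\label{limit}
Let $a\geq 1$ and $b\geq 2$. For almost every $x\in\Lambda^n$,
\[
\lim_{k\to\infty}x^{(k)}=(0,\ldots,0,x_{a+2}^{\infty},\ldots,x_n^{\infty})
\quad\text{with}\quad 0<x_{a+2}^{\infty}\leq\ldots\leq x_n^{\infty}.
\]
The sets $D$ and $A$ are absorbing for $T_{a,b}$.
\end{thm}

We derive it from a quantitative statement. Call the step from $x^{(k)}$ to $x^{(k+1)}$ a \emph{crossing} if $x_{a+2}^{(k)}<2x_a^{(k)}$, that is, if at least two of the reduced coordinates fall below the one which was subtracted. Let $N(x)\in\{0,1,\ldots,\infty\}$ be the number of crossings in the orbit of $x$.

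\begin{thm}\label{tail}
Let $a\geq 1$, $b\geq 2$ and $\delta=(a+1)^{-(a+1)}$. For every $R>0$ and every integer $m\geq 0$,
\[
\Leb\{x\in\Lambda^n : x_n\leq R,\ N(x)\geq m\}\leq (1-\delta)^m\,\frac{R^n}{n!}.
\]
\end{thm}

Being homogeneous, $T_{a,b}$ induces a map $S_{a,b}$ on the rays of $\Lambda^n$. We give the set of rays the Lebesgue measure of the section $x_n=1$. Schweiger also conjectured that $S_{a,b}$ is ergodic on $D$. For completeness we recall how the answers of \cite[Theorems 1.3 and 1.4]{mn} follow.

\begin{cor}\label{erg}
If $b\geq 3$, then $S_{a,b}$ is not ergodic, even when restricted to $D$. The map $S_{1,2}$ is ergodic and totally dissipative.
\end{cor}

The proof of Theorem \ref{limit} in \cite{mn} begins with $A$. It constructs a first return map on a part of the complement of $A$, projects this map to a simplex, and bounds the distortion of its iterates through an inequality between column sums of matrix products. An induction on $b$ then leads from $A$ to $D$. The proof below reaches $D$ directly and needs no projection, no distortion estimate and no induction on $b$. Their place is taken by Lemma \ref{key}, which says that $D$ fills a definite proportion of $\Lambda^n$ as seen through \emph{any} invertible nonnegative matrix.

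Several ingredients are not new. The fullness of the branches and the invariance of $D$ are due to Schweiger. The vanishing of the first $a+1$ coordinates of the limit is \cite[Lemma 4.2]{mn}. The conserved quantity of Lemma \ref{conserved} is implicit in \cite[Lemma 4.7]{mn} and explicit, for $T_{1,2}$, in Bruin \cite{bruin}. The plan of removing a fixed proportion of each cylinder is that of \cite[Proposition 6.1]{mn}, and for $b=2$ our crossings are almost surely the visits to the set $\Theta$ used there. Estimates which hold whatever the past of the orbit are also central in the work of Kerckhoff \cite{kerckhoff} and Fougeron \cite{fougeron}. Our contribution is Lemma \ref{key} and its application to whole cylinders at the crossing times. We know \cite{fkn} only through the accounts of other authors, so our comparison of methods is with \cite{mn}.

Section 2 explains the idea on the map $T_{1,2}$. Section 3 describes the inverse branches. Section 4 shows that a generic orbit with finitely many crossings has the required limit, and Section 5 contains the volume estimate. The results above are proved in Section 6, and Section 7 comments on related algorithms. The proofs of Theorems \ref{limit} and \ref{tail} use no result from the literature.

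\section{An example}

This section is only an illustration and is not used later. For $T_{1,2}$ we have $A=D=\{x_1+x_2\leq x_3\}$. The three inverse branches send $y\in\Lambda^3$ to
\[
(y_1,\,y_1+y_2,\,y_1+y_3),\qquad (y_2,\,y_1+y_2,\,y_2+y_3),\qquad (y_3,\,y_1+y_3,\,y_2+y_3).
\]
The first two preserve $y_3-y_1-y_2$. An orbit can therefore enter $D$ only through the third, which is the crossing.

Crossings may be far apart: the point $(\varepsilon,1,1+\varepsilon/2)$ lies outside $D$ and waits about $1/\varepsilon$ steps for its first one. The argument of \cite[Section 2]{mn}, which is close to one by Yoccoz in \cite{levitt}, counts every step. It shows that a proportion at least $1/(2k+4)$ of the surviving points is absorbed at time $k$, and concludes from the divergence of the harmonic series.

We count only crossings. Choose $x$ uniformly in $\Lambda^3\cap[0,1]^3$ and suppose that we know the branches it has followed up to a crossing. The current point $y$ is then uniform in $\{y\in\Lambda^3 : My\in[0,1]^3\}$ for some nonnegative matrix $M$. This region may be very thin. However, halving $y_1$ and $y_2$ keeps us in the region and puts us in $D$. So the orbit is now in $D$ with probability at least $1/4$, whatever $M$ is.

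\section{Notation and preliminary remarks}

From now on $a\geq 1$ and $b\geq 2$ are fixed, $T=T_{a,b}$ and $\Lambda=\Lambda^n$. Inequalities between vectors are meant coordinatewise. A point is \emph{generic} if its coordinates are linearly independent over $\Q$. Almost every point is generic.

A \emph{letter} is a subset $I=\{i_1<\ldots<i_a\}$ of $\{1,\ldots,n\}$. Writing $j_1<\ldots<j_b$ for the remaining indices, we set
\[
M_Iy=(y_{i_1},\ldots,y_{i_a},\,y_{j_1}+y_{i_a},\ldots,y_{j_b}+y_{i_a}).
\]
The matrix $M_I$ has nonnegative integer entries and determinant $\pm1$. We call $I$ a \emph{crossing letter} if $i_a\geq a+2$.

\begin{lemma}\label{branches}
\begin{itemize}
\item[(1)] For every letter $I$ and every $y\in\Lambda$ we have $M_Iy\in\Lambda$ and $T(M_Iy)=y$.
\item[(2)] A generic $x\in\Lambda$ lies in $M_I\Lambda$ for exactly one letter $I$, and $T(x)$ is generic. This letter is a crossing letter if and only if $x_{a+2}<2x_a$.
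\end{itemize}
\end{lemma}

\begin{proof}
(1) The coordinates of $M_Iy$ are nondecreasing. Subtracting the $a$th from the last $b$ gives back the coordinates of $y$.

(2) The vector $T(x)$ merges the increasing lists $x_1,\ldots,x_a$ and $x_{a+1}-x_a,\ldots,x_n-x_a$, whose $n$ entries are distinct. By (1), $x\in M_I\Lambda$ means $x=M_IT(x)$. This holds exactly when $I$ is the set of positions taken by the first list. The point $T(x)=M_I^{-1}x$ is then generic. Finally, $i_a$ is the position of $x_a$, so $i_a\geq a+2$ if and only if $x_{a+2}-x_a<x_a$.
\end{proof}

Thus a generic $x$ has an \emph{itinerary} $I_0I_1\ldots$, defined by $x^{(k)}\in M_{I_k}\Lambda$, and $N(x)$ is the number of crossing letters in it. For a word $w=J_0\ldots J_{k-1}$ let $M_w=M_{J_0}\cdots M_{J_{k-1}}$, the empty word giving the identity. By Lemma \ref{branches}, a generic $x$ belongs to the \emph{cylinder} $M_w\Lambda$ if and only if its itinerary begins with $w$, and in that case $x=M_wx^{(k)}$.

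\section{Limits of orbits}

Put $s(x)=x_1+\ldots+x_{a+1}$ and $g(x)=x_{a+2}-s(x)$, so that $D=\{x\in\Lambda : g(x)\geq 0\}$.

\begin{lemma}\label{conserved}
If $x\in\Lambda$ and $x_{a+2}\geq 2x_a$, then
\begin{equation}\label{split}
T(x)=\big(T_{a,1}(x_1,\ldots,x_{a+1}),\,x_{a+2}-x_a,\ldots,x_n-x_a\big)
\end{equation}
and $g(T(x))=g(x)$. In particular $T(D)\subset D$, and $N=0$ on $D$.
\end{lemma}

\begin{proof}
None of $x_1,\ldots,x_a,x_{a+1}-x_a$ exceeds $x_{a+2}-x_a$, which gives \eqref{split}. Both $x_{a+2}$ and $s$ decrease by $x_a$, so $g$ is unchanged. Every $x\in D$ satisfies the hypothesis, since $x_{a+2}\geq x_a+x_{a+1}\geq 2x_a$.
\end{proof}

\begin{lemma}\label{finite}
The orbit of a generic $x\in\Lambda$ converges to a point $x^\infty\in\Lambda$ with $x^\infty_{a+1}=0$. If moreover $N(x)<\infty$, then $x^\infty_{a+2}>0$ and $x^{(k)}\in D$ for all large $k$.
\end{lemma}

\begin{proof}
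Lowering entries of a list cannot raise its $i$th smallest entry. Hence $0\leq x^{(k+1)}\leq x^{(k)}$ and the orbit converges. The sum of the coordinates drops by $bx_a^{(k)}$ at step $k$, so $x_a^{(k)}\to 0$. If $x^\infty_{a+1}>0$, then eventually $x_{a+1}^{(k)}\geq 2x_a^{(k)}$ and the first $a$ coordinates stop changing. This forces $x_a^{(k)}=0$ for large $k$, which is impossible at a generic point. So $x^\infty_{a+1}=0$, and consequently $g(x^{(k)})\to x^\infty_{a+2}$.

If $N(x)<\infty$, then $g(x^{(k)})$ is eventually constant by Lemma \ref{conserved}. Thus $g(x^{(k)})=x^\infty_{a+2}\geq 0$ for all large $k$. This value is not zero, because $x^{(k)}$ is generic.
\end{proof}

\section{Dynamics outside $D$}

It remains to show that an orbit is unlikely to miss $D$ after each of many crossings. Fix $R>0$, let $Q=[0,R]^n$, and write $\mu(E)=\Leb(E\cap Q)$. Recall that $\delta=(a+1)^{-(a+1)}$.

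\begin{lemma}\label{key}
Every invertible $n\times n$ matrix $M$ with nonnegative entries satisfies
\[
\mu(MD)\geq\delta\,\mu(M\Lambda).
\]
\end{lemma}

\begin{proof}
Consider the diagonal map
\[
Hy=\Big(\frac{y_1}{a+1},\ldots,\frac{y_{a+1}}{a+1},\,y_{a+2},\ldots,y_n\Big),
\]
and let $y\in\Lambda$. The mean of $y_1,\ldots,y_{a+1}$ is at most $y_{a+2}$, so $Hy\in D$. Moreover $0\leq Hy\leq y$, so $0\leq MHy\leq My$, and $MHy$ lies in $Q$ whenever $My$ does. Therefore $MHM^{-1}$ sends $Q\cap M\Lambda$ into $Q\cap MD$. Its determinant is $\delta$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{tail}]
For $m\geq 1$ let $W_m$ be the set of words which contain exactly $m$ crossing letters and end with one. Let $W_0$ consist of the empty word. A generic $x$ has $N(x)\geq m$ if and only if its itinerary begins with a word of $W_m$, and that word is unique. Up to null sets, $\{N\geq m\}$ is thus the disjoint union of the cylinders $M_w\Lambda$, $w\in W_m$.

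If a generic $x$ lies in $M_wD$ with $w\in W_m$, then its orbit follows $w$ and arrives in $D$. By Lemma \ref{conserved} it makes no further crossing, so $N(x)=m$. Lemma \ref{key} now gives
\[
\mu\{N=m\}\geq\sum_{w\in W_m}\mu(M_wD)\geq\delta\sum_{w\in W_m}\mu(M_w\Lambda)=\delta\,\mu\{N\geq m\}.
\]
Hence $\mu\{N\geq m+1\}\leq(1-\delta)\,\mu\{N\geq m\}$ for every $m\geq 0$. Since $\mu(\Lambda)=R^n/n!$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{tail}, almost every $x$ is generic and has $N(x)<\infty$. Lemma \ref{finite} gives the form of the limit and shows that $D$ is absorbing. So is $A$, because every $x\in D$ satisfies $x_1+\ldots+x_n\leq 2x_{a+2}+x_{a+3}+\ldots+x_n\leq bx_n$.
\end{proof}

The remaining deduction follows \cite[Section 7]{mn}. As there, we use the theorem that $T_{1,1}:\Lambda^2\to\Lambda^2$ is ergodic with respect to Lebesgue measure \cite[Corollary 8.2]{nogueira}.

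\begin{proof}[Proof of Corollary \ref{erg}]
The function $f(x)=x_{a+2}^\infty/x_n^\infty$ is defined almost everywhere, $T$-invariant and constant on rays. For generic $x\in D$ and $j\geq a+2$, formula \eqref{split} shows that $x_j-s(x)$ is constant along the orbit, so it equals $x_j^\infty$. Thus
\[
f(x)=\frac{x_{a+2}-s(x)}{x_n-s(x)}
\]
almost everywhere on $D$. When $b\geq 3$ this is not almost everywhere constant.

Now let $a=1$ and $b=2$. Almost every ray of $D$ contains exactly one point with $g=1$, namely $(u_1,u_2,1+u_1+u_2)$ with $u\in\Lambda^2$. This parametrization preserves null sets, and by Lemma \ref{conserved} it conjugates $S_{1,2}$ on $D$ to $T_{1,1}$. So $S_{1,2}$ is ergodic on $D$, and then on the whole space because $D$ is absorbing. By Theorem \ref{limit} almost every orbit of $S_{1,2}$ converges to the ray through $(0,0,1)$. Almost no point is therefore recurrent, and the map is totally dissipative.
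\end{proof}

\section{Other subtractive algorithms}

Lemma \ref{key} applies to cylinders because each of them is the image of the whole of $\Lambda$ under a nonnegative matrix. This property is lost for the maps of \cite[Section 8]{mn}, in which a coordinate $x_i$ with $i<a$ is subtracted in place of $x_a$. Their branches are not all full, and the present argument does not cover them. The limits of orbits in the case $i=1$, a generalization of Selmer's algorithm, are studied by Bruin, Fokkink and Kraaikamp \cite{bfk}.

\end{document}
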